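# The motivic Haar measure by one-variable substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Gordon's theorem: the big-cell formula defines a motivic measure on a reductive group over $k((t))$ that is independent of all choices, is invariant under left and right translations, and extends the canonical measure on arcs. The proof uses neither the motivic change-of-variables theorem nor invariant differential forms. It rests on the substitution $x\mapsto ax+b$ and one identity in $\mathrm{SL}_2$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic zero, $O=k[[t]]$ and $F=k((t))$. Let $G$ be a connected reductive group of dimension $d$ over $k$. Gordon [Go] defined a motivic measure on $G(F)$ by an explicit integral on a big cell, and proved that it is a two-sided Haar measure extending the canonical measure on $G(O)$.

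**Previous proofs.** Gordon combines the invariance of a top-degree form with the change-of-variables theorem of Kontsevich and Denef–Loeser [DL], [Lo, Theorem 3.2]. Since translations are only birational on the big cell, she extends that theorem to certain non-smooth $O$-schemes. She then constructs auxiliary schemes for each translation and computes their Jacobian ideals.

The shortest argument I know in the literature uses a later theory of integration of volume forms [LS, CL, HK]. An invariant form gives an invariant measure, on the sets covered by that theory, by its general change-of-variables theorem. Haar measures are obtained from invariant forms in [CHL, §7] and [CGH, §3.5], for example. The work then lies in the quoted theorem. There are also related constructions over higher local fields [Mo, MZ], with different measurable sets and different values.

**What is new.** The theorem is Gordon's. The contribution is a complete proof that removes the general change-of-variables theorem instead of citing or reproving it.

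We never compute the effect of a general translation. The measure attached to a big cell $U^-UT$ is easily seen to be invariant under $U^-T$ on the left and $UT$ on the right. An identity in $\mathrm{SL}_2$ shows that adjacent big cells give the same measure. So $U$ and $U^-$ can be interchanged, and invariance on both sides follows.

The coordinate changes involved factor into substitutions $x\mapsto ax+b$ in one variable. On truncated Laurent series, such a substitution is an invertible triangular system of linear equations. No Hensel lifting, auxiliary models, Fitting ideals or cell decomposition is needed. From motivic integration we use only the definition of the measure and its basic additivity properties.

**Borrowed ideas.** The rank-one identity is classical [SGA3]. Changing a positive system one root at a time is familiar from the Gindikin–Karpelevich method. Factoring a map into one-variable substitutions is a standard device of real analysis; compare the linear changes of variables in [Mo]. The covering argument in Step 4 is Gordon's.

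## 2. Definitions and statement

### Volume

Let $\mathbb L=[\mathbb A^1]$, and let $\widehat{\mathcal M}$ be the dimensional completion of $K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$. Its topology is given by the closed subgroups $\widehat{\mathcal M}_{\le r}$ generated by the classes $[X]\mathbb L^{-j}$ with $\dim X-j\le r$. A series converges exactly when its terms tend to $0$, and it may then be rearranged freely. For $a\in F^\times$ put $|a|=\mathbb L^{-\operatorname{ord}a}$.

A subset of $F^d$ is *bounded* if it lies in some $t^{-N}O^d$. A *cylinder* $C\subset t^{-N}O^d$ is the preimage of a constructible subset $\bar C$ of the affine space $\prod_{j=1}^d t^{-N}O/t^{n_j}O$. With the normalization of [Go, Lo], put
$$
\operatorname{vol}C=[\bar C]\,\mathbb L^{\,d-\sum n_j},\qquad \dim C=\dim\bar C+d-\sum n_j. \tag{1}
$$
Neither quantity changes when $N$ or an $n_j$ is increased.

A set is *$r$-small* if it is covered by a sequence of cylinders whose dimensions are at most $r$ and tend to $-\infty$. A bounded set $A$ is *measurable* if for every $r$ there is a cylinder $C_r$ such that $A\mathbin\triangle C_r$ is $r$-small. Then $\operatorname{vol}A=\lim_{r\to-\infty}\operatorname{vol}C_r$.

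The *canonical measure* $\mu_{\rm can}$ on $G(O)$ is defined in the same way. Its cylinders are the preimages of constructible subsets $\bar C$ of the jet varieties $G(O/t^n)$, and (1) is used with all $n_j=n$.

### Integrals

Call a subset of $F^d$ *negligible* if some nonzero polynomial over $F$ vanishes on it. Birational maps of $\mathbb A^d_F$ act on subsets of $F^d$ modulo negligible sets.

Let $p$ be a nonzero rational function over $F$, and let $A\subset F^d$. A *$p$-partition* of $A$ is a countable family of disjoint bounded measurable sets $A_i\subset A$ such that:

- $A\setminus\bigcup A_i$ is negligible;
- $p$ is defined and nonzero on $A_i$, and $|p|$ has a constant value $\lambda_i$ there;
- $\lambda_i\operatorname{vol}A_i\to0$.

If one exists, we put $\int_A|p|=\sum_i\lambda_i\operatorname{vol}A_i$. The following routine properties are checked in the appendix.

**(I1)** The integral is independent of the partition and unaffected by negligible changes to $A$. The sets over which it exists form a Boolean ring, on which it is additive.

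**(I2)** A $p$-partition can be refined by the order of any nonzero polynomial $f$: the sets $A_i\cap\{\operatorname{ord}f=e\}$, $e\in\mathbb Z$, again form a $p$-partition.

**(I3)** If $A$ is bounded and $|p|=1$ on $A$, the integral exists exactly when $A$ is measurable, and it equals $\operatorname{vol}A$.

### The measure on $G(F)$

We use the standard structure theory of reductive groups [Sp, Chapters 6–8], [Ja, II.1]. Choose the following data over $k$:

- a maximal torus $T$, with root system $\Phi$;
- a basis $s_1,\dots,s_m$ of its characters, identifying $T$ with $\mathbb G_{\mathrm m}^m\subset\mathbb A^m$;
- a parametrization $u_\beta$ of each root group, so that $hu_\beta(x)h^{-1}=u_\beta(\beta(h)x)$ for $h\in T$;
- a positive system $P\subset\Phi$, and orderings of $P$ and of $-P$.

The ordered products of root groups are isomorphisms of varieties from $\mathbb A^P$ and $\mathbb A^{-P}$ onto the corresponding maximal unipotent subgroups $U$ and $U^-$. The *chart*
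$$
c(z,h)=\prod_{\beta\in-P}u_\beta(z_\beta)\cdot\prod_{\beta\in P}u_\beta(z_\beta)\cdot h
$$
is an isomorphism from $\mathbb A^\Phi\times T\subset\mathbb A^d$ onto the big cell $\Omega=U^-UT$, which is open in $G$. Gordon's measure is
$$
\mu_c(A)=\nu\bigl(c^{-1}(A\cap\Omega(F))\bigr),\qquad\text{where}\quad \nu(B)=\int_B\left|\frac1{s_1\cdots s_m}\right|.
$$
Its domain consists of all $A\subset G(F)$, bounded or not, for which the integral exists. This includes every set to which Gordon's formula assigns a value; see the end of the appendix.

**Theorem (Gordon).**

(a) *The measure $\mu=\mu_c$ and its domain do not depend on the chart $c$.*

(b) *If $\mu(A)$ is defined and $g\in G(F)$, then $\mu(gA)$ and $\mu(Ag)$ are defined and equal to $\mu(A)$.*

(c) *For $A\subset G(O)$, $\mu(A)$ is defined if and only if $\mu_{\rm can}(A)$ is, and then they are equal.*

From now on, equality or invariance of measures includes that of their domains.

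## 3. Substitutions in one variable

Write a point of $F^d$ as $(w,x)$, where $x$ is any one coordinate and $w$ denotes the others. A *substitution* with *multiplier* $a$ is a birational map
$$
\varphi(w,x)=\bigl(w,\ a(w)x+b(w)\bigr),\qquad a,b\in F(w),\quad a\ne0.
$$

**Lemma.** *For every $A\subset F^d$ and every nonzero rational function $p$,*
$$
\int_{\varphi(A)}|p|=\int_A|a\cdot(p\circ\varphi)|,
$$
*and either side exists if the other does.*

*Proof.* The assertion passes to inverses and composites of substitutions in $x$. Clearing denominators, we may therefore assume that $a$ and $b$ are polynomials.

Fix integers $M,e$ and let $W=\{w\in t^{-M}O^{d-1}:\operatorname{ord}a(w)=e\}$. Then $\varphi$ is a bijection of $W\times F$ onto itself. Take any $N>0$ so large that $b(W)\subset t^{e-N}O$. Then $\varphi$ maps $W\times t^{-N}O$ onto $W\times t^{e-N}O$.

Write $a_i,b_i,x_i$ for the coefficients of $t^i$ in $a(w),b(w),x$. For $-N\le i<N$, the coefficient of $t^{e+i}$ in $a(w)x+b(w)$ is
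$$
a_ex_i+a_{e+1}x_{i-1}+\dots+a_{e+i+N}x_{-N}+b_{e+i}. \tag{2}
$$
Each $a_j$ and $b_j$ is a polynomial in finitely many coefficients of $w$. So for all large $n$, those occurring in (2) are regular functions on the variety $W_n=W\bmod t^n$. The system (2) is triangular, and $a_e$ vanishes nowhere on $W_n$. Thus $\varphi$ induces an isomorphism of varieties
$$
W_n\times(t^{-N}O/t^NO)\ \xrightarrow{\ \sim\ }\ W_n\times(t^{e-N}O/t^{e+N}O).
$$

Any cylinder in $W\times F$ can be described using either of these varieties, once $N$ and $n$ are large. Hence $\varphi$ permutes the cylinders in $W\times F$. By (1), it lowers their dimensions by $e$ and multiplies their volumes by $\mathbb L^{-e}=|a|$. The cylinders used to approximate a subset of $W\times F$ may be intersected with $W\times F$. So $\varphi$ also permutes the bounded measurable subsets of $W\times F$, multiplying their volumes by $|a|$.

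Now take a partition for either integral and refine it by $\operatorname{ord}a$, using (I2). Each piece lies in some $W\times F$. Applying $\varphi$ or $\varphi^{-1}$ gives a partition for the other integral with the same terms. ∎

**Corollary.** *The following birational maps of $\mathbb A^\Phi\times T$ preserve $\nu$:*

(i) *multiplication of the $s_j$ by nonzero rational functions of $z$;*

(ii) *a composite of substitutions in the coordinates $z_\beta$ whose multipliers, each evaluated where it is applied, have product in $k^\times$;*

(iii) *a group automorphism $\sigma$ of $T$.*

*Proof.* In (i), each multiplier cancels the change in the weight $|s_1\cdots s_m|^{-1}$. In (ii), the weight is unchanged, and we apply the Lemma repeatedly.

For (iii), refine a partition by the orders $e_j$ of the $s_j$. On one piece, $h=\tau h'$ with $\tau=(t^{e_1},\dots,t^{e_m})$ fixed and $h'\in T(O)$, and $\sigma(h)=\sigma(\tau)\sigma(h')$. By (1), multiplication by $\tau$ or $\sigma(\tau)$ changes volume and weight by reciprocal factors. On $F^\Phi\times T(O)$, the map $\sigma$ preserves cylinders and their volumes and dimensions, since it is an automorphism of every $T(O/t^n)$. So $\sigma$ carries the partition to one with the same terms. The same applies to $\sigma^{-1}$. ∎

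## 4. Proof of the theorem

Translations and changes of chart are birational maps in coordinates. We must show that they preserve $\nu$.

### Step 1. One big cell

*The measure $\mu_c$ depends only on $(T,P)$. It is invariant under $T(F)$ on both sides, under $U^-(F)$ on the left, and under $U(F)$ on the right.*

Changing $u_\beta$ multiplies $z_\beta$ by an element of $k^\times$, which is covered by (ii). Changing the basis $s_j$ is covered by (iii). For $h_0\in T(F)$ we have
$$
c(z,h)\,h_0=c(z,hh_0),\qquad h_0\,c(z,h)=c\bigl((\beta(h_0)z_\beta)_\beta,\ h_0h\bigr).
$$
Since $\Phi=-\Phi$, we have $\prod_{\beta\in\Phi}\beta(h_0)=1$. Both translations therefore preserve $\nu$, by (i) and (ii).

Next let $u,u'\in U$. Write $u$, $u'$ and $uu'$ as products of root elements, in any three fixed orders, with coordinates $x_\beta$, $y_\beta$ and $z_\beta$ respectively. Then
$$
z_\beta=x_\beta+y_\beta+\bigl(\text{a polynomial in the }x_\gamma,y_\gamma\text{ with }\gamma\text{ of smaller height than }\beta\bigr). \tag{3}
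$$
Indeed, conjugation by $T$ shows that the indices in each monomial of the polynomial $z_\beta(x,y)$ add up to $\beta$. So the nonlinear monomials involve only smaller heights. The linear terms are found by taking one of $u,u'$ in the root group of $\beta$ and the other equal to $1$.

Update the coordinates one at a time, in order of decreasing height. By (3), this expresses each of the maps $x\mapsto z$ and $y\mapsto z$ as a composite of substitutions with multiplier $1$. The same holds in $U^-$. Hence (ii) gives independence of the orderings (take $u'=1$) and left invariance under $U^-(F)$. It also gives right invariance under $v\in U(F)$, because
$$
(u^-uh)\,v=u^-\,(u\cdot hvh^{-1})\,h
$$
and the coordinates of $hvh^{-1}$ are rational functions of the $s_j$ alone.

### Step 2. Adjacent big cells

*The measure $\mu_c$ does not depend on $P$.*

Let $\alpha$ be a simple root of $P$, and put $Q=P\setminus\{\alpha\}$. The reflection in $\alpha$ permutes $Q$ and takes $P$ to $P'=Q\cup\{-\alpha\}$. Any two positive systems are joined by a chain of such moves, so it suffices to compare $P$ with $P'$.

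By Step 1 we may choose the orderings so that the two charts are
$$
c=v^-\,u_{-\alpha}(y)\,u_\alpha(x)\,v\,h,\qquad c'=v^-\,u_\alpha(x)\,u_{-\alpha}(y)\,v\,h.
$$
Here $x=z_\alpha$ and $y=z_{-\alpha}$, while $v^-$ and $v$ are the products over $-Q$ and $Q$. We may also normalize $u_{\pm\alpha}$ to be the images of the standard root elements under a homomorphism $\mathrm{SL}_2\to G$ taking $\operatorname{diag}(a,a^{-1})$ to $\alpha^\vee(a)$.

With $q=1+xy$ we have
$$
\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix}
=\begin{pmatrix}1&x/q\\0&1\end{pmatrix}\begin{pmatrix}1&0\\yq&1\end{pmatrix}\begin{pmatrix}q^{-1}&0\\0&q\end{pmatrix}.
$$
Insert this in $c$ and move $\alpha^\vee(q)^{-1}$ past $v$. This shows that $c'^{-1}\circ c$ consists of three successive operations:
$$
h\mapsto\alpha^\vee(q)^{-1}h;\qquad z_\beta\mapsto q^{-\langle\beta,\alpha^\vee\rangle}z_\beta\quad(\beta\in Q);\qquad (x,y)\mapsto(x/q,\ yq).
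$$
The first preserves $\nu$ by (i). The second does so by (ii): the reflection permutes $Q$ and negates $\alpha^\vee$, so $\sum_{\beta\in Q}\langle\beta,\alpha^\vee\rangle=0$. The third factors as
$$
(x,y)\longmapsto(x,\ xy)\longmapsto(x/q,\ xy)\longmapsto(x/q,\ yq).
$$
In terms of the current coordinates $(X,Y)$, these steps are the substitutions $Y\mapsto XY$, $X\mapsto X/(1+Y)$ and $Y\mapsto Y/X$. Their multipliers are $x$, $1/q$ and $q/x$, with product $1$. So (ii) applies again, and $\mu_c=\mu_{c'}$.

### Step 3. Proof of (a) and (b)

By Step 2, the positive systems $P$ and $-P$ give the same measure. Applying Step 1 to both, we see that $\mu_c$ is invariant on both sides under $U^-(F)$, $U(F)$ and $T(F)$.

These groups generate $G(F)$. Indeed, let $g\in G(F)$. Since $G_F$ is irreducible, $\Omega_F\cap g^{-1}\Omega_F$ is isomorphic to a nonempty open subset of $\mathbb A^d_F$. It therefore has an $F$-point $\omega$. Then $g=(g\omega)\omega^{-1}$, with both $g\omega$ and $\omega$ in $\Omega(F)=U^-(F)U(F)T(F)$. This proves (b).

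Every maximal torus has the form $gTg^{-1}$ with $g\in G(k)$. The conjugate chart gives the measure $A\mapsto\mu_c(g^{-1}Ag)$, which equals $\mu_c$ by (b). Together with Steps 1 and 2, this proves (a).

### Step 4. Proof of (c)

The chart identifies the open subvariety $\Omega(O/t^n)$ of $G(O/t^n)$ with the open subvariety of $(O/t^n)^d$ where the $s_j$ are units. It thus matches cylinders, with their volumes and dimensions. The weight is $1$ on $\Omega(O)$, so (I3) proves (c) for subsets of $\Omega(O)$.

Left translation by $g\in G(k)$ preserves $\mu$ by (b). It preserves $\mu_{\rm can}$ because it is an automorphism of every variety $G(O/t^n)$. So (c) holds for subsets of $g\Omega(O)$.

Finitely many of the open sets $g\Omega$ cover $G$, and a point of $G(O)$ lies in $g\Omega(O)$ exactly when its reduction modulo $t$ lies in $g\Omega$. Hence $G(O)$ is a finite disjoint union of cylinders, each contained in some $g\Omega(O)$. These cylinders belong to the domains of both measures. Intersecting $A$ with them and adding proves (c). ∎

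## Appendix. Routine facts about the definitions

Nothing here concerns translations or changes of chart. We quote two foundational facts.

- Bounded measurable sets form a Boolean ring on which $\operatorname{vol}$ is well defined and additive, and an $r$-small cylinder has dimension at most $r$. This is [Lo, Proposition 2.2 and Lemma 2.3], after rescaling into $O^d$.
- The class of a nonempty variety $X$ does not lie in $\widehat{\mathcal M}_{\le\dim X-1}$, because its virtual Poincaré polynomial has degree $2\dim X$ [CNS, Chapter 2].

By the first, $\operatorname{vol}A\equiv\operatorname{vol}C$ modulo $\widehat{\mathcal M}_{\le r}$ whenever $A$ is measurable, $C$ is a cylinder and $A\mathbin\triangle C$ is $r$-small. With the second, this shows that *a bounded measurable set is $r$-small exactly when its volume lies in $\widehat{\mathcal M}_{\le r}$*.

**Monotonicity.** It follows that if $\operatorname{vol}A\in\widehat{\mathcal M}_{\le r}$, the same holds for every measurable subset of $A$.

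**Countable additivity.** Let a bounded set $A$ be a disjoint union of measurable sets $A_i$ with $\operatorname{vol}A_i\to0$. For each $r$, the tail $\bigcup_{i>n}A_i$ is $r$-small when $n$ is large. So $A$ is measurable, with volume $\sum\operatorname{vol}A_i$.

**Hypersurfaces.** For a polynomial $f\ne0$, the dimension of the cylinder $t^{-N}O^d\cap\{\operatorname{ord}f\ge e\}$ tends to $-\infty$ as $e\to\infty$. In particular, bounded negligible sets are measurable of volume $0$.

To see this, we may assume $f$ is nonconstant. After a $k$-linear change of coordinates and division by a constant, $f(w,x)$ is monic of some degree $D$ in $x$. If $\operatorname{ord}f(w,x)\ge De$, then $\operatorname{ord}(x-\rho)\ge e$ for a root $\rho\in\bar F$ of $f(w,\cdot)$. For fixed $w$, this confines $x$ to at most $D$ cosets of $t^eO$. Counting fibre dimensions bounds the dimension of $t^{-N}O^d\cap\{\operatorname{ord}f\ge De\}$ by $(d-1)N+d-e$.

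**Proof of (I1)–(I3).** Deleting a negligible set from the pieces of a partition changes no term. Let $(A_i)$ and $(A'_j)$ be $p$-partitions of $A$ and $A'$. By monotonicity, $(A_i\cap A'_j)$ is a $p$-partition of $A\cap A'$. When $A=A'$, countable additivity shows that its sum equals both original sums. In general it shows that each $A_i\cap A'$ is measurable, so $(A_i\setminus A')$ is a $p$-partition of $A\setminus A'$. Partitions of disjoint sets can be concatenated. This proves (I1).

For (I2), fix $r$. By monotonicity, for all but finitely many $i$, every term coming from $A_i$ lies in $\widehat{\mathcal M}_{\le r}$. On each remaining $A_i$, the function $\operatorname{ord}f$ is bounded below, and the terms tend to $0$ as $e\to\infty$ by the hypersurface estimate.

Finally, (I3) follows from countable additivity and the fact that bounded negligible sets have volume $0$.

**Comparison with Gordon's conventions.** Gordon's integral is a sum over the level sets of the weight. Each level set is a countable disjoint union of bounded measurable sets with summable volumes. If the volume of a level set lies in $\widehat{\mathcal M}_{\le r}$, so does that of each piece, by monotonicity applied to large finite unions. Thus, whenever her integral converges, these pieces form a partition in our sense, with the same sum.

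Her definition of an $\Omega$-measurable set asks that the *unweighted* volume converge, and leaves convergence of the weighted integral implicit. The weighted condition is the one the theorem requires. For $G=\mathbb G_{\mathrm m}$, the set $O\setminus\{0\}$ has volume $\mathbb L$, but its weighted series $\sum_{e\ge0}(\mathbb L-1)$ diverges.

Nor is the unweighted condition preserved by translations. Take $G=\mathrm{SL}_2$, with $s_1$ the upper left entry, and let $K_j$ be the kernel of $G(O)\to G(O/t^j)$. The pieces of $\bigsqcup_{j\ge1}\operatorname{diag}(t^{3j},t^{-3j})K_j$ have unweighted volumes $\mathbb L^{3-6j}$. After conjugation by the nontrivial Weyl element, they all have unweighted volume $\mathbb L^3$. The weighted terms are $\mathbb L^{3-3j}$ in both cases.
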